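# Gap of a flux qubit coupled to all modes of a transmission line resonator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the gap of a flux qubit coupled inductively to a transmission line resonator (TLR), keeping all levels of the junction and all modes of the line. We prove a semiclassical formula for the gap, including its prefactor. The error bound covers deep-strong coupling, does not depend on the cutoff frequency of the circuit, and allows the line to be exponentially long in $1/\hbar$. The formula shows that the two-level Lamb shift factor $\exp\{-2\sum_n g_n^2/\omega_n^2\}$ overestimates the suppression of the gap, because each term must be multiplied by an explicit form factor. The influence of a high-frequency mode therefore decays as $\omega^{-4}$ rather than $\omega^{-3}$, and the Lamb shift stays finite when the circuit cutoff is sent to infinity. We also derive this faster decoupling without the semiclassical limit.

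## I. Introduction

Superconducting qubits can be coupled so strongly to a multimode resonator that the vacuum fluctuations of the modes remove most of the qubit gap. The simplest estimate of this Lamb shift diverges, and a consistent quantization of the circuit removes the divergence [1–3]. For a flux qubit and a quarter-wavelength TLR, Ashhab *et al.* [4] found that the coupling strengths $g_n$ fall as $\omega_n^{-1/2}$ above a cutoff frequency. Using the two-level Rabi model, they obtained the gap

$$\Delta_{\rm R}=\Delta_0\exp\Big\{-2\sum_n (g_n/\omega_n)^2\Big\},\tag{1}$$

where $\Delta_0$ is the bare gap. Recent studies give exact Hamiltonians for general linear environments and convergent perturbative shifts [5,6], and they examine multilevel corrections for a single mode [7]. They do not give a controlled formula for the gap at deep-strong multimode coupling.

The formal tool for that regime is the instanton method [8,9]. It has been applied to defects in solids [10], to the reduction of a dissipative double well to two levels [11,12], and to phase slips [13–15]. The instanton formula, and the idea that modes faster than the tunneling event only add mass, come from these works. Rigorous tunneling asymptotics are available for finitely many degrees of freedom [16,17]. For quantum fields, Aida [18] proved an exponentially small upper bound on the gap, and Brooks and Di Gesù [19] obtained sharp asymptotics in a model whose ground state is known explicitly. In the present circuit the ground state is not known, and the lowest mode frequency tends to zero as the line becomes longer.

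Here we prove the instanton formula for the circuit of Ref. [4], with an error bound that is uniform in the coupling and the cutoff and grows only logarithmically with the length. To our knowledge, no such result was previously available. We then derive the expression that replaces Eq. (1) and identify the cutoff that governs the Lamb shift. The main result is Eq. (11), and the appendices contain its proof.

## II. Circuit, Lagrangian and Hamiltonian

The qubit loop contains a junction with flux $\Phi$, capacitance $C_q$ and Josephson energy $E_J$, together with inductances $L_2$ and $L_c$. The inductance $L_c$ also connects the TLR to ground at $x=0$. The TLR has impedance $Z_0$ and phase velocity $v_p$, and it is open at $x=X$. The Lagrangian is [4]

$$\mathcal L=\frac{C_q\dot\Phi^2}{2}+E_J\cos\frac{2\pi(\Phi-\Phi_{\rm ext})}{\Phi_0}-\frac{[\Phi-\phi(0)]^2}{2L_2}-\frac{\phi(0)^2}{2L_c}+\int_0^X\frac{\dot\phi^2-v_p^2\phi'^2}{2Z_0v_p}\,dx .$$

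Let $L=L_c+L_2$ and $L_{c2}=L_cL_2/L$. We measure time in units of $t_0=\sqrt{LC_q}$ and energy in units of $E_L=(\Phi_0/2\pi)^2/L$, and we set $\varphi=2\pi\Phi/\Phi_0$. The circuit has five dimensionless parameters,

$$h=\frac{\hbar}{E_Lt_0},\quad \beta=\frac{E_J}{E_L},\quad \eta=\frac{L_c^2}{Z_0Lt_0},\quad \tau=\frac{X}{v_pt_0},\quad \omega_c=\frac{Z_0t_0}{L_{c2}}.$$

Here $h$ is the semiclassical parameter, $\eta$ is the coupling, $\tau$ is the length, and $\omega_c$ is the cutoff frequency of Ref. [4].

Unless stated otherwise, $\Phi_{\rm ext}=\Phi_0/2$ and $\beta>1$. The loop potential is then

$$V(\varphi)=\tfrac12\varphi^2+\beta\cos\varphi+{\rm const}.$$

Its global minima are $\pm a$, where $a=\beta\sin a$ and $0<a<\pi$. We choose $V(\pm a)=0$ and write $m=\sqrt{V''(a)}$ for the oscillation frequency in one well.

In terms of the normal modes of the circuit with $E_J=0$, the Hamiltonian is [20]

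$$H=h\sum_j\Omega_jb_j^\dagger b_j+V(\varphi)-\tfrac12\varphi^2,\qquad \varphi=\sum_j\sqrt{\frac{hz_j}{2\Omega_j}}\,(b_j+b_j^\dagger).\tag{2}$$

This is a bounded perturbation of a harmonic Hamiltonian with discrete spectrum, so no truncation is needed to define it. We denote the difference between its two lowest eigenvalues by $\Delta$. The bare gap $\Delta_0$ is that of the isolated loop with inductance $L$.

## III. Equations of motion and boundary conditions

The field $\phi$ obeys the wave equation with $\phi'(X)=0$ and $(v_p/Z_0)\phi'(0)=\phi(0)/L_{c2}-\Phi/L_2$. For time dependence $e^{\nu t}$, the solution is proportional to $\cosh[\nu\tau(1-x/X)]$. The current through $L_2$ is then $[1+K(\nu)]\Phi/L$, where

$$K(\nu)=\frac{\eta\,\nu\tanh\nu\tau}{1+(\nu/\omega_c)\tanh\nu\tau}=\sum_{n\ge0}\frac{\kappa_n\nu^2}{\nu^2+\omega_n^2}.\tag{3}$$

The poles and residues give

$$\omega_n\tan\omega_n\tau=\omega_c,\qquad \kappa_n=\frac{2\eta/\tau}{1+\omega_n^2/\omega_c^2+1/(\omega_c\tau)}.\tag{4}$$

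The limits of large and small $\nu$ give $\sum\kappa_n=L_c/L_2$ and $\sum\kappa_n/\omega_n^2=\eta\tau$. The constants in Eq. (2) are fixed by $[\nu^2+K+1]^{-1}=\sum_jz_j/(\nu^2+\Omega_j^2)$.

Let $D$ be the operator with Fourier symbol $\nu^2+K(\nu)$. Eliminating the TLR in imaginary time gives the action

$$\mathcal S[\varphi]=\int\big[\tfrac12\dot\varphi^2+V(\varphi)\big]dt+\mathcal N[\varphi],$$

$$\mathcal N[\varphi]=\frac12\iint\dot\varphi(t)k(t-s)\dot\varphi(s)\,dt\,ds=\frac12\int_0^\infty\! dr\,k''(r)\!\int[\varphi(t+r)-\varphi(t)]^2dt,\tag{5}$$

with $k(t)=\sum_n\kappa_ne^{-\omega_n|t|}/(2\omega_n)$.

We call a path of finite action with $\varphi(\pm\infty)=\pm a$ a kink. Appendix A shows that exactly one kink $u$ with $u(0)=0$ minimizes $\mathcal S$. This instanton is odd and increasing, and it solves

$$Du+V'(u)=0.\tag{6}$$

We write $S=\mathcal S[u]$. The fluctuation determinant is

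$$\mathcal D=\det\big(1+G^{1/2}WG^{1/2}\big),\quad G=(D+m^2)^{-1},\quad W=V''(u)-m^2+\Pi,\tag{7}$$

where $\Pi$ is the orthogonal projection on $\dot u$. For $\eta=0$ we write $u_0$ and $S_0$, so that $\dot u_0=\sqrt{2V(u_0)}$ and $S_0=\|\dot u_0\|_2^2$.

## IV. TLR modes and high-frequency decoupling

### A. Coupling strengths

Equation (3) represents the TLR as a set of series $LC$ branches. Up to a constant,

$$H=\frac{Q^2}{2}+V(\varphi)+\sum_n\Big[\frac{\omega_n^2p_n^2}{2\kappa_n}+\frac{\kappa_n}{2}(q_n-\varphi)^2\Big],\tag{8}$$

with $[\varphi,Q]=[q_n,p_n]=ih$. The replacement $\varphi\to a\sigma_z$ gives the Rabi couplings

$$g_n^2=\frac{a^2\kappa_n\omega_n}{2h}.\tag{9}$$

These agree with Ref. [4], except for the term $1/(\omega_c\tau)$ in Eq. (4), which is neglected there. The modes with $n\ge N$ contribute an amount of order $N^{-2}$ to the exponent of Eq. (1).

### B. Effect of the high-frequency modes on the spectrum

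In the full circuit these modes have a smaller effect. In this subsection all parameters are fixed, and $h$ and $\Phi_{\rm ext}$ are arbitrary.

Let $H_N$ be Eq. (8) with only the modes $n<N$, shifted to have ground-state energy zero. Using $q_n-\varphi$ as the coordinate for $n\ge N$ gives

$$H=H_N+H_>-Q(A+A^\dagger)+\tfrac12:\!(A+A^\dagger)^2\!:+\,{\rm const},$$

where $H_>=\sum_{n\ge N}h\omega_na_n^\dagger a_n$ and $A=\sum_{n\ge N}\sqrt{h\kappa_n/2\omega_n}\,a_n$. Define

$$\delta C_N=\sum_{n\ge N}\frac{\kappa_n}{\omega_n^2}\simeq\frac{2\eta\omega_c^2\tau^3}{3\pi^4N^3}.$$

The Cauchy–Schwarz inequality gives $A^\dagger A\le\delta C_NH_>/2$, and $[A,A^\dagger]=O(N^{-2})$. The same argument in the normal modes of $H_N$ gives $Q^2\le{\rm const}\,(H_N+1)$ uniformly in $N$, because $\sum z_j=1$ and $\sum z_j\Omega_j^2\le1+L_c/L_2$.

As quadratic forms relative to $H_N+H_>+1$, the two interaction terms are therefore $O(N^{-3/2})$ and $O(N^{-5/2})$. By the min–max principle, a nondegenerate level of $H$ corresponds to a uniformly isolated level of $H_N$, so its perturbation series converges for large $N$. The first-order term vanishes. Up to $O(N^{-9/2})$, the shift of level $k$ is

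$$-\sum_{n\ge N}\frac{h\kappa_n}{2\omega_n}\big\langle Q\,(H_N-E_k^{(N)}+h\omega_n)^{-1}Q\big\rangle_k .$$

The sum rule $\langle Q(H_N-E_k^{(N)})Q\rangle_k=\frac{h^2}{2}\langle V''+\sum_{n<N}\kappa_n\rangle_k$ is bounded in $N$. Replacing the resolvent by $1/(h\omega_n)$ thus changes the matrix element by $O(\omega_n^{-2})$. For nondegenerate levels $j$ and $k$ we obtain

$$E_k-E_j=E_k^{(N)}-E_j^{(N)}-\frac{\delta C_N}{2}\big(\langle Q^2\rangle_k-\langle Q^2\rangle_j\big)+O(N^{-4}).\tag{10}$$

At any coupling strength, the high-frequency modes act as a small capacitance across the junction and change transition frequencies by $O(N^{-3})$. The $N^{-2}$ tail of Eq. (1) is an artifact of the two-level approximation.

## V. Lamb shift

### A. General formula

Our main result, proved in Appendix B, is the following.

*Fix $\beta>1$ and any $\bar\eta>0$. There are positive constants $\gamma$, $h_0$ and $C$, depending only on $\beta$ and $\bar\eta$, such that whenever*

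$$h\le h_0,\qquad 0\le\eta\le\bar\eta,\qquad 1\le\tau\le e^{\gamma/h},\qquad \omega_c\tau\ge1,$$

*the gap of the Hamiltonian (2) is*

$$\boxed{\;\Delta=\sqrt{\frac{2h}{\pi\mathcal D}}\;\|\dot u\|_2\;e^{-S/h+\mathcal R},\qquad|\mathcal R|\le Ch\,(1+\eta\ln\tau).\;}\tag{11}$$

The condition $\omega_c\tau\ge1$ says that the total inductance of the TLR is at least $L_{c2}$. There is no upper limit on $\omega_c$. Since $(g_0/\omega_0)^2$ is of order $\eta/h$, the result covers $g_0/\omega_0$ up to order $h^{-1/2}$.

An exponential restriction on the length cannot be avoided. For $\eta=0$ and $h\omega_0<\Delta_0$, the lowest excitation is a photon.

### B. Form factor

Evaluating Eq. (5) on the bare instanton and using Eq. (9) gives $\mathcal N[u_0]/h=2\sum_n(g_n/\omega_n)^2F(\omega_n)$, where

$$F(\omega)=\frac1{4a^2}\iint\dot u_0(t)\,\dot u_0(s)\,e^{-\omega|t-s|}\,dt\,ds .\tag{12}$$

This function decreases strictly from $F(0)=1$, and $F\simeq S_0/(2a^2\omega)$ at high frequency.

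Appendix A shows that $S=S_0+\mathcal N[u_0]+O(\eta^2)$ uniformly in $\tau$. It also shows that the coupling changes the logarithm of the prefactor by $O(\eta+\eta\ln\tau)$. Dividing Eq. (11) by its value at $\eta=0$, we find

$$\Delta=\Delta_0\exp\Big\{-2\sum_n\Big(\frac{g_n}{\omega_n}\Big)^2F(\omega_n)+O\Big(h+\frac{\eta^2}{h}+\eta\ln\tau\Big)\Big\}.\tag{13}$$

For bounded $g_0/\omega_0$ we have $\eta=O(h)$, and the error is $O(h+h\ln\tau)$.

Equation (13) replaces Eq. (1). Its terms decay as $\omega_n^{-4}$, consistently with Eq. (10). In the limit $\omega_c\to\infty$ they decay as $\omega_n^{-2}$, so the sum stays finite while that in Eq. (1) diverges.

At stronger coupling, the variational bound $S\le S_0+\mathcal N[u_0]$ and Eq. (11) give

$$\ln\frac{\Delta}{\Delta_{\rm R}}\ge\frac{a^2}{h}\sum_n\frac{\kappa_n}{\omega_n}\big[1-F(\omega_n)\big]-C(1+\eta\ln\tau).\tag{14}$$

At fixed $\eta>0$, $\tau$ and $\omega_c$, Eq. (1) therefore underestimates the gap by a factor that is exponentially large in $1/h$.

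### C. Long resonators and the effective cutoff

Now let $\tau\to\infty$ at fixed $\omega_c$. Equation (4) can be written as $\omega_n\tau+\arctan(\omega_n/\omega_c)=(n+\frac12)\pi$. Hence $\omega_n=(2n+1)\omega_0[1+O(1/\tau)]$ uniformly in $n$.

Write the decreasing function $f(\omega)=F(\omega)/(1+\omega^2/\omega_c^2)$ as a superposition of sharp cutoffs with weight $-df$. The sum of $1/j$ over odd $j\le y$ is $\frac12(\ln 2y+\gamma_E)+o(1)$, where $\gamma_E$ is Euler's constant. It follows that

$$\sum_n\frac{g_n^2}{\omega_n^2}F(\omega_n)=\frac{g_0^2}{2\omega_0^2}\Big[\gamma_E+\ln\frac{2\omega_{\rm eff}}{\omega_0}+o(1)\Big],\qquad\ln\omega_{\rm eff}=-\int_0^\infty\ln\omega\;df(\omega).$$

For $h\to0$ and $\tau\to\infty$, with $h\ln\tau\to0$ and bounded $g_0/\omega_0$, Eq. (13) becomes

$$\Delta=\Delta_0\Big(\frac{\omega_0}{2e^{\gamma_E}\,\omega_{\rm eff}}\Big)^{(g_0/\omega_0)^2}[1+o(1)].\tag{15}$$

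Setting $F=1$ would give $\omega_{\rm eff}=\omega_c$ and reproduce the sum $0.635+0.5\ln(\omega_c/\omega_0)$ of Ref. [4]. The actual cutoff satisfies

$$\omega_{\rm eff}<\min(\omega_c,\omega_F),\qquad\ln\omega_F=-\gamma_E-\frac1{4a^2}\iint\dot u_0(t)\dot u_0(s)\ln|t-s|\,dt\,ds,$$

because $f$ is smaller than each of its two factors. It tends to $\omega_F$ as $\omega_c\to\infty$.

For example, as $\beta\to1$ the well becomes quartic, with $u_0=a\tanh(mt/2)$. The Fourier transform of $\dot u_0/2a$ is then $(\pi\nu/m)/\sinh(\pi\nu/m)$, which gives

$$F=1-2y+2y^2\psi'(1+y),\qquad y=\frac\omega m,\qquad\omega_F=\frac{e\,m}{2\pi}\approx0.43\,m .$$

Here $\psi'$ is the trigamma function. A mode at frequency $m/2$ contributes only the fraction $\pi^2/4-2\approx0.47$ of its two-level value.

## VI. Conclusion

We have determined the gap of the full qubit–TLR circuit with a proved error bound that covers deep-strong coupling, any large cutoff frequency and exponentially long lines. The finite duration of the tunneling event supplies a cutoff of its own. It makes high-frequency modes decouple faster than the Rabi model predicts and changes the Lamb shift at leading order.

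Equation (11) and its consequences concern a single-junction qubit at the symmetry point, and we have not evaluated the constants in the error bound. Equation (10) holds for all $h$ and any flux bias.

## Appendix A: Properties of the instanton

In both appendices, $c$ and $C$ denote positive constants that are independent of $h$, $\eta$, $\tau$ and $\omega_c$. We write $\Lambda=1+\eta\ln\tau$ and note that $V(x)\ge c(|x|-a)^2$.

### 1. Kernels

Equations (3) and (4) give $0\le K\le\eta\nu\tanh\nu\tau$ and $\omega_0\ge\pi/(4\tau)$. Since $e^{-x}\le1/(1+x^2)$ for $x\ge0$, we have $|k'(r)|\le K(1/r)/2$ for $r>0$. Applying this at $r/2$ gives

$$|k'(r)|\le(\eta/r)\,e^{-\omega_0r/2}.\tag{A1}$$

A piecewise linear trial kink then shows that $S_0\le S\le C\Lambda$.

For fixed $\mu>0$, the kernel of $G_\mu=(D+\mu)^{-1}$ has the form $\sum_jz_je^{-\Omega_j|t|}/(2\Omega_j)$, with $z_j\ge0$ and $\sum z_j=1$. The $\Omega_j$ interlace the $\omega_n$. They satisfy $\Omega_j\ge c/\tau$, because $|K(i\Omega)|\le2\eta\tau\Omega^2$ for $\Omega^2\le\omega_0^2/2$. Moreover,

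$$ce^{-C|t|}\le G_\mu(t)\le C,\qquad\|G_\mu\|_1+\|\dot G_\mu\|_1\le C,\qquad\int|t|G_\mu\,dt\le C\Lambda.\tag{A2}$$

The lower bound follows from log-convexity, $G_\mu(0)\ge c$ and $\dot G_\mu(0^+)=-\frac12$. The last integral equals $\frac2\pi\int_0^\infty[\hat G_\mu(0)-\hat G_\mu(\nu)]\nu^{-2}d\nu$, which is estimated with the bound on $K$.

Since $k''\ge0$, the operator $-D$ generates a Brownian motion with jumps. If $\mu\le p(t)\le C$, the kernel of $(D+p)^{-1}$ therefore lies between $0$ and $G_\mu$, and $(D+p)^{-1}p=1$. A bounded solution of $Dv+p(v-b)=0$ thus obeys

$$|v(t)-b(t)|\le C\!\int G_\mu(t-s)|b(s)-b(t)|\,ds,\qquad\|v-b\|_1\le C\Lambda\,{\rm TV}(b),\tag{A3}$$

where TV is the total variation. For periodic or antiperiodic functions, the second bound holds per period.

### 2. Existence, uniqueness and stability

We use rearrangement and convexity in the inverse function, as in the theory of nonlocal interfaces [21,22].

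For a kink $\varphi$ and $-a<y<x<a$, let $d_\varphi(x,y)$ be the time that $\varphi$ spends in $[y,x]$. The set $\{t:\varphi(t)\le x<\varphi(t+r)\}$ has measure at least $r$. Hence $\{t:\varphi(t)<y,\ \varphi(t+r)>x\}$ has measure at least $(r-d_\varphi)_+$. Integrating over $x$ and $y$, and over $r$ with weight $k''$, gives

$$\mathcal N[\varphi]\ge\iint_{y<x}k\big(d_\varphi(x,y)\big)\,dx\,dy,\tag{A4}$$

with equality for nondecreasing kinks.

Truncation to $[-a,a]$ followed by monotone rearrangement therefore increases no term of $\mathcal S$. By lower semicontinuity, there is a nondecreasing minimizer $u$ with $u(0)=0$, and it solves Eq. (6). With $M=\beta+2$, differentiation gives

$$\dot u=G_M*\big[(M-V''(u))\dot u\big]\ge G_M*\dot u.\tag{A5}$$

Since $\|\dot u\|_1=2a$, we get $0<\dot u\le C$ and $\|\ddot u\|_1\le C$.

Define $Y(z)=\iint_{y<z<x}|k'(d_u(x,y))|\,dx\,dy$ for $|z|<a$, and $Y=0$ otherwise. Then $\frac{d}{dt}Y(u)=\dot u\,(k'*\dot u)$. Since $Du=-\ddot u-k'*\dot u$, Eq. (6) has the first integral

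$$\tfrac12\dot u^2=V(u)-Y(u).$$

For every kink, $\int Y(\varphi)\,dt=\iint|k'(d_u)|\,d_\varphi\,dx\,dy$. Equation (A1) gives $\int Y(u)\,dt\le2\eta a^2$, and hence $\int V(u)\,dt\le C$. Thus $u$ comes within any given distance of $\pm a$ in a uniformly bounded time. Equation (A5) now yields $\dot u\ge ce^{-C|t|}$.

Define $P$ by $P(u(t))=\dot u(t)$, with $P=0$ outside $(-a,a)$. In Eq. (A4), bound the convex function $k$ below by its tangent at $d_u$. This gives $\mathcal N[\varphi]-\mathcal N[u]\ge\int Y(u)-\int Y(\varphi)$. Using $V-Y=P^2/2$ on $(-a,a)$ and completing the square, we obtain

$$\mathcal S[\varphi]-S\ge\frac12\int[\dot\varphi-P(\varphi)]^2dt+\int_{|\varphi|>a}V(\varphi)\,dt.\tag{A6}$$

The minimizer is therefore unique up to translation, and so $u$ is odd.

Equation (A6) also gives uniform stability. For each $r>0$ there is a constant $\theta(r)>0$ such that

$$\varphi(0)=0,\quad\mathcal S[\varphi]\le S+\theta(r)\quad\Longrightarrow\quad\|\varphi-u\|_\infty\le r.\tag{A7}$$

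Indeed, $P$ is uniformly positive on compact subsets of $(-a,a)$, and there $\frac{d}{dt}u^{-1}(\varphi)=1+(\dot\varphi-P)/P$. For small $\theta$, the path thus follows $u$ until it is close to $\pm a$. Moving away afterwards requires either travel against $P$ or an excursion beyond $\pm a$. Each costs a fixed amount in Eq. (A6).

The same arguments apply to the potential $V/2$, whose minimizer $\tilde u$ has $\int V(\tilde u)\le C$. For every kink, therefore,

$$\mathcal S[\varphi]-\tfrac12\!\int V(\varphi)\ \ge\ \mathcal S[\tilde u]-\tfrac12\!\int V(\tilde u)\ \ge\ S-C.\tag{A8}$$

Finally, apply Eq. (A3) to Eq. (6). Outside a fixed interval take $b=\pm a$ and $p=V'(u)/(u\mp a)$. Inside it take $p=1$ and $b=u-V'(u)$. Together with $\int V(u)\le C$, this gives

$$\|u-a\,{\rm sgn}\|_1\le C\Lambda,\qquad\|u-a\,{\rm sgn}\|_2\le C,\qquad|u(t)-a\,{\rm sgn}\,t|\le Ce^{-c|t|/\tau}.\tag{A9}$$

Differentiating $u=G_M*[Mu-V'(u)]$ gives the same exponential bound for $\dot u$ and $\ddot u$.

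### 3. Fluctuations

The operator $\mathcal M=D+V''(u)$ annihilates the positive function $\dot u$. The ground-state representation, with its nonnegative jump term dropped, gives

$$\langle g,\mathcal Mg\rangle\ge\int\dot u^2\Big[\frac{d}{dt}\frac{g}{\dot u}\Big]^2dt .$$

If $g(0)=0$, the right side controls $\int g^2$ on any fixed interval. Outside a fixed interval, $V''(u)\ge m^2/2$. Hence

$$\langle g,\mathcal Mg\rangle\ge c\|g\|_{H^1}^2\qquad\text{if }g(0)=0.\tag{A10}$$

Every function in $H^1$ is such a $g$ plus a multiple of $\dot u$, so $\mathcal M+\Pi\ge c(D+m^2)$.

By Eq. (A9), $G^{1/2}WG^{1/2}$ has trace norm at most $C\Lambda$. The map $B\mapsto\ln\det(1+B)$ is Lipschitz in trace norm on the set $1+B\ge c$. Thus $|\ln\mathcal D|\le C\Lambda$.

### 4. Expansion in the coupling

Let $v=u-u_0$, and let $\mathcal S_0=\mathcal S-\mathcal N$. The bounds above give $\|v\|_{H^1}\le C$. Since $\mathcal N$ is convex and $\|Ku_0\|_2\le\eta\|\dot u_0\|_2$, minimality of $u$ gives

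$$0\le\mathcal S_0[u]-S_0\le\mathcal N[u_0]-\mathcal N[u]\le C\eta\|v\|_2 .$$

For small $\eta$, Eq. (A7) for the bare action makes $\|v\|_\infty$ small. Equation (A10) then gives $\mathcal S_0[u]-S_0\ge c\|v\|_{H^1}^2$. Hence $\|v\|_{H^1}\le C\eta$ for all $\eta\le\bar\eta$, and

$$0\le S_0+\mathcal N[u_0]-S\le C\eta^2 .$$

Next, Eq. (A1) gives $\|Ku_0\|_1\le C\int_0^\infty k''(r)\min(r,r^2)\,dr\le C\eta(1+\ln\tau)$. The equation

$$(D+m^2)v=-Ku_0+[m^2-V''(u_0)]v+O(v^2)$$

gives the same bound for $\|v\|_1$. The symbol of $G$ differs from its bare value by a factor $1+O(\eta)$. The operator in Eq. (7) therefore changes by at most $C\eta(1+\ln\tau)$ in trace norm, and so does $\ln\mathcal D$. Also $\|\dot u\|_2=\|\dot u_0\|_2+O(\eta)$. These are the estimates used in Eq. (13).

## Appendix B: Deriving the formula for the gap

We extract $\Delta$ from a parity-weighted partition function, a standard device in instanton calculations [23]. The imaginary time $T$ must be long enough to freeze out every TLR mode. We take

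$$T_0=e^{4\gamma/h},\qquad T_0\le T\le T_0^2,$$

so that $\tau\le T^{1/4}$ and $h\Lambda\le h+\bar\eta\gamma$. The constant $\gamma$ is chosen after all other constants, and $h_0$ is chosen last. We call a quantity negligible if it is $O(e^{-T^{1/8}})$.

We use the Brascamp–Lieb inequality [24]: multiplying a Gaussian measure by a log-concave function and normalizing does not increase the centered absolute moments, of order at least one, of any linear functional. It extends to paths by finite-dimensional approximation. Bounds on suprema follow from sub-Gaussian bounds on increments by dyadic chaining.

### 1. Partition functions

Let $\mathcal P$ be the parity operator, which reverses all fluxes. The Feynman–Kac formula gives

$$Z_+={\rm Tr}\,e^{-TH/h},\qquad Z_-={\rm Tr}\,\mathcal Pe^{-TH/h},\qquad Z_\pm=\int_\pm d\varphi\;e^{-\mathcal S_T[\varphi]/h}.$$

The paths obey $\varphi(t+T)=\pm\varphi(t)$, and $\mathcal S_T$ is the action per period. The integral means $\prod_j(1\mp e^{-T\Omega_j})^{-1}$ times the Gaussian expectation of $\exp\{-h^{-1}\int_0^T(V-\varphi^2/2)\,dt\}$. The covariance is $hG_1^\pm$, where $G_\mu^\pm(t)=\sum_j(\pm1)^jG_\mu(t+jT)$.

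Let $\zeta_\pm$ be the integral with potential $m^2\varphi^2/2$. The logarithm of its determinant ratio is $T\int_1^{m^2}G_\mu^\pm(0)\,d\mu$. Up to negligible relative errors,

$$\zeta_+=\zeta_-=e^{-e_0T},\qquad e_0=\tfrac12\int_1^{m^2}G_\mu(0)\,d\mu.\tag{B1}$$

### 2. The instanton on a circle

Let $u_T$ be the odd antiperiodic function with $\dot u_T(t)=\sum_j(-1)^j\dot u(t-jT)$. By Eqs. (A1) and (A9), both $\mathcal S_T[u_T]-S$ and $Du_T+V'(u_T)$ are negligible. Let $\mathcal T(r)$ be the set of paths within uniform distance $r$ of a translate of $u_T$.

For antiperiodic paths and each fixed $r>0$, we have as $h\to0$

$$\mathcal S_T\ge S-o(1),\qquad\mathcal S_T-\tfrac12\!\int V\ge S-C,\qquad\mathcal S_T\ge S+c(r)\ \text{ outside }\mathcal T(r).\tag{B2}$$

To see this, we may assume $\mathcal S_T-\frac12\int V\le S+1$. Some window of length $\sqrt T$ then carries local action $O(\Lambda/\sqrt T)$. On that window, $\|\varphi\mp a\|_{H^1}^2=O(\Lambda/\sqrt T)$ for one choice of sign. Flattening the path on the middle half of the window changes the action by $O(\Lambda T^{-1/4})$. Cutting it there and extending it by constants produces a kink, up to sign, with a further change that is negligible by Eq. (A1). Equations (A6)–(A8) now give Eq. (B2).

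Define $W_T$ as in Eq. (7), with $u_T$ in place of $u$. Let $\chi$ be the indicator of $|t|\le T/4$. Replacing either $W$ or $W_T$ by $\chi W\chi$ changes the operator in the determinant negligibly in trace norm.

The operator $\chi(G^--G)\chi$ also has negligible trace norm, because it is a sum of the rank-one kernels $\pm z_je^{-\Omega_j|t-s+nT|}/(2\Omega_j)$ with $n\ne0$. The nonzero spectrum of $G^{1/2}\chi W\chi G^{1/2}$ is that of $(\chi G\chi)^{1/2}W(\chi G\chi)^{1/2}$, and similarly on the circle. We compare these operators with the Powers–Størmer inequality $\|B^{1/2}-B'^{1/2}\|_{\rm HS}^2\le\|B-B'\|_{\rm tr}$. The determinant on the circle therefore equals $\mathcal D$ up to a negligible relative error, and

$$0<\Gamma_T:=(D+m^2+W_T)^{-1}\le CG^-.$$

In particular, $\Gamma_T$ has a bounded kernel and maps $L^2$ boundedly to $L^\infty$. By Eq. (A9), $W_T$ maps $L^\infty$ boundedly to $L^2$, and its kernel has total absolute mass at most $C\Lambda$. The identity $\Gamma_T=G^--\Gamma_TW_TG^-$ then gives

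$$\sup_{t,s}|\Gamma_T(t,s)|+\sup_t\int_0^T|\Gamma_T(t,s)|\,ds\le C.\tag{B3}$$

For kernels on $[0,T]^2$, set $\|B\|_*=\iint|B(t,s)|+\int|B(t,t)|$. The same identity gives $\|\Gamma_T-G^-\|_*\le C\Lambda$, and Eq. (A2) gives $\|G^\pm-G\|_*\le C\Lambda$. Together with Eq. (A9), this yields

$$\|\Gamma_T-G^+\|_*+\int_0^T|u_T-a|\,dt\le C\Lambda.\tag{B4}$$

### 3. Anharmonic corrections

The anharmonic correction to $\ln Z_\pm$ is of order $hT$, which is very large. We show that it cancels in the ratio.

Let $w(v,x)$ be the remainder of the second-order Taylor expansion of $V(v+x)$ for $|x|\le\delta$. Continue it outside this interval with constant second derivative. Primes on $w$ denote derivatives in $x$. For a centered Gaussian process $\xi$ with covariance $h\Gamma$, define

$$I[\Gamma,v]=\mathbb E\exp\Big\{-\frac1h\int_0^Tw\big(v(t),\xi(t)\big)\,dt\Big\}.$$

We claim that, for a sufficiently small fixed $\delta$ and any two covariances obeying Eq. (B3),

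$$\big|\ln I[\Gamma_1,v_1]-\ln I[\Gamma_0,v_0]\big|\le Ch\big(\|\Gamma_1-\Gamma_0\|_*+\|v_1-v_0\|_1\big).\tag{B5}$$

Interpolate $\Gamma$ and $v$ linearly, and let $\langle\cdot\rangle$ be the normalized weighted expectation. We have $|w''|\le C\delta$, and $\Gamma$ is bounded on $L^2$. For small $\delta$, the weighted measure is thus log-concave relative to the Gaussian with covariance $2h\Gamma$. The centered moment of order $p$ of $\xi(t)$ is therefore $O(h^{p/2})$.

Gaussian integration by parts gives

$$\langle\xi(t)\rangle=-\int\Gamma(t,s)\langle w'(s)\rangle\,ds .$$

Since $|w'|\le C\min(x^2,\delta|x|)$, we have $|\langle w'\rangle|\le C\delta|\langle\xi\rangle|+Ch$. For small $\delta$ it follows that $\langle\xi(t)\rangle=O(h)$. A second integration by parts gives

$$\langle\xi(t)^3\rangle=2h\Gamma(t,t)\langle\xi(t)\rangle-\int\Gamma(t,s)\langle\xi(t)^2w'(s)\rangle\,ds=O(h^2).$$

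With $B=\Gamma_1-\Gamma_0$, the derivative of $\ln I$ along the interpolation is

$$\frac1{2h}\iint B(t,s)\langle w'(t)w'(s)\rangle-\frac12\int B(t,t)\langle w''(t)\rangle-\frac1h\int(v_1-v_0)\langle\partial_vw\rangle .$$

Here $w''=V'''(v)x+O(x^2)$ and $\partial_vw=V''''(v)x^3/6+O(x^4)$. The three expectations are therefore $O(h^2)$, $O(h)$ and $O(h^2)$. This proves Eq. (B5).

For $\Gamma=\Gamma_T$ or $G^+$, the increments are sub-Gaussian with variance at most $Ch|t-s|$. The event $\|\xi\|_\infty\ge\delta$ then has weighted probability at most $CTe^{-c/h}$, which is exponentially small for small $\gamma$.

### 4. Paths far from the instanton

*Convex actions.* Replace $V$ by a time-dependent potential with $c\le V_t''\le C$ and $|V_t'''|\le C$. Let $v$ minimize the resulting action, and put

$$\xi=\varphi-v,\qquad R_t(x)=V_t(v+x)-V_t(v)-V_t'(v)x .$$

The path integral is the weight of $v$ times a fluctuation integral $\mathcal F[R]$.

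Brascamp–Lieb gives ${\rm Var}\,\xi(t)\le Ch$. The identity $D\langle\xi\rangle+\langle R_t'(\xi)\rangle=0$ then takes the form $(D+p)\langle\xi\rangle=O(h)$ with $c\le p\le C$. The kernel bound preceding Eq. (A3) gives $\langle\xi\rangle=O(h)$. Consequently,

$$\langle\xi(t)^2\rangle\le Ch,\qquad{\rm Prob}(\|\xi\|_\infty\ge r)\le CTe^{-cr^2/h}.\tag{B6}$$

If two such remainders differ by at most $\rho(t)x^2$, linear interpolation and Eq. (B6) give

$$|\ln\mathcal F[R]-\ln\mathcal F[\tilde R]|\le C\|\rho\|_1.\tag{B7}$$

Fix a convex potential $V_+\ge V$ of this kind that equals $V$ for $|x-a|\le2\delta_0$, where $\delta_0$ is small. We take $\delta\le\delta_0$. Put $V_-(x)=V_+(-x)$, and let $Z_v$ be the periodic integral with potential $V_+$. For each fixed $r>0$ and sufficiently small $\gamma$, we prove

$$Z_+=2Z_v\big[1+O(e^{-c/h})\big],\qquad\int_{-,\ \varphi\notin\mathcal T(r)}\!d\varphi\;e^{-\mathcal S_T/h}\le e^{-c/h}\big(Z_ve^{-S/h}+Z_-\big).\tag{B8}$$

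*Regular paths.* The derivative of $V(x)-x^2/2$ is bounded by $\beta$. A shift of the Gaussian variable therefore gives, in the full measure,

$$\big\langle e^{\int f\varphi/h}\big\rangle\le\exp\Big\{\frac1h\Big[\frac12\int f\,G_1^\pm f+\beta\|G_1^\pm f\|_1\Big]\Big\}.$$

If $\int f\varphi=\lambda[\varphi(t)-\varphi(s)]$, the square bracket is at most $C(\lambda^2+|\lambda|)|t-s|$. If $\int f\varphi=\lambda\varphi(t)$, it is at most $C(\lambda^2+|\lambda|)$.

Fix a small $\varepsilon>0$ and divide the period into equal blocks of length $\ell$. Call a path regular if it is bounded by a suitable constant and oscillates by at most $\varepsilon$ on each block. For sufficiently small $\ell$, depending on $\varepsilon$, chaining shows that the other paths carry at most a fraction $C(T/\ell)e^{-1/h}$ of $Z_\pm$.

*Labels.* Label a block of a regular path by $\pm$ if $|\varphi\mp a|\le\delta_0$ at its left end, and set $V_t=V_\pm$ there. Otherwise call the block bad, label it by the nearest $y\in\varepsilon\mathbb Z$, and set

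$$V_t(x)=V(x)+\beta\big[(x-y)^2-4\varepsilon^2\big].$$

Each labelling defines a convex action, with constants independent of $\varepsilon$ and $\ell$. On the regular paths that carry the labelling, this action is at most $\mathcal S_T$. For all $x$,

$$V_t\ge V-4\beta\varepsilon^2\,\mathbf 1_{\rm bad},\qquad V_t\ge\tfrac12V+c_0\mathbf 1_{\rm bad},\tag{B9}$$

where $c_0>0$ is independent of small $\varepsilon$.

Consider a labelling with $n\ge1$ bad blocks. Let $\sigma(t)$ be the sign of the label, chosen arbitrarily on bad blocks. The path integral with potential $V_+(a+\sigma(t)\xi)$ is the trace of a product of heat operators of two unitarily equivalent Hamiltonians, possibly with a factor $\mathcal P$. By Hölder's inequality for traces, it is at most $Z_v$.

Adjacent good blocks have the same sign, so the minimum point $b(t)$ of $V_t$ has total variation at most $Cn$. Equation (A3) gives $\|v-b\|_1\le Cn\Lambda$. We compare with the integral just bounded, using Eq. (B7) with $\rho=C$ on bad blocks and $\rho=C|v-b|$ elsewhere. The result is

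$$\mathcal F\le Z_ve^{Cn\Lambda}.$$

There are at most $(CT/\ell\varepsilon)^n$ labellings with $n$ bad blocks. For small $h$, their fluctuation integrals therefore sum to at most $Z_ve^{C\gamma n/h}$.

*Periodic paths.* By Eq. (B9), the minimum of the convex action is at least $c_0\ell n$. For small $\gamma$, the terms with $n\ge1$ sum to $O(e^{-c/h})Z_v$. The two labellings with $n=0$ contribute at most $2Z_v$. Equation (B6) gives the matching lower bound, since $V_\pm=V$ near $\pm a$.

*Antiperiodic paths.* Here $n\ge1$. Equations (B2) and (B9) bound the minimum below by $S-C+c_0\ell n$. There is thus a constant $B_0$, independent of $\varepsilon$ and $\ell$, such that the terms with $\ell n\ge B_0$ sum to at most $Z_ve^{-(S+1)/h}$ for small $\gamma$.

For $\ell n<B_0$, the minimum is at least $\mathcal S_T[v]-4\beta\varepsilon^2B_0$. If $v\notin\mathcal T(r/2)$, then $\mathcal S_T[v]\ge S+c(r/2)$. If $v\in\mathcal T(r/2)$, then $\mathcal S_T[v]\ge S-o(1)$, and leaving $\mathcal T(r)$ costs the further factor $CTe^{-cr^2/h}$ by Eq. (B6). Choosing first $\varepsilon$, then $\ell$, and then $\gamma$ sufficiently small proves Eq. (B8).

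### 5. Paths near the instanton

For an antiperiodic path, define

$$e_T=\dot u_T/\|\dot u_T\|_2,\qquad f(s)=\int_0^Te_T(t)\varphi(t+s)\,dt .$$

Let $\mathcal J$ be the set of $s$, modulo $2T$, for which $\|\varphi(\cdot+s)-u_T\|_\infty<\delta$. We have $\|u_T(\cdot+s)-u_T\|_\infty\ge2|u_T(s/2)|\ge c\min(|s|,1)$ for $|s|\le T$. Hence $\mathcal J$ lies in an arc of length $C\delta$. For small $\delta$, on this arc

$$f'(s)=\|\dot u_T\|_2-\int_0^T\dot e_T\,[\varphi(\cdot+s)-u_T]\,dt\ge c .$$

It follows that

$$\Theta[\varphi]=\int_{\mathcal J}\frac{f'(s)}{\sqrt{2\pi h}}\,e^{-f(s)^2/2h}\,ds$$

lies between $0$ and $1$. If $\varphi\in\mathcal T(\delta^2)$, then $f(\mathcal J)$ contains $[-c\delta,c\delta]$, so $\Theta\ge1-e^{-c/h}$. By Eq. (B8) with $r=\delta^2$, inserting $\Theta$ changes $Z_-$ by $O(e^{-c/h})(Z_ve^{-S/h}+Z_-)$.

After this insertion, translation invariance turns the integral over $s$ into a factor $2T$. We substitute $\varphi=u_T+\xi$. The factor $e^{-f(0)^2/2h}$ supplies the projection in $W_T$, and the term linear in $\xi$ is negligible. Up to a negligible relative error, the integral is

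$$\frac{2T\zeta_-e^{-S/h}}{\sqrt{2\pi h\mathcal D}}\;I[\Gamma_T,u_T]\;\Big\langle\mathbf 1_{\|\xi\|_\infty<\delta}\Big(\|\dot u_T\|_2-\int\dot e_T\,\xi\Big)\Big\rangle .$$

The last expectation is $\|\dot u\|_2[1+O(h)]$, because $\langle\xi\rangle=O(h)$, $\|\dot e_T\|_1\le C$, and the excluded event has exponentially small probability.

The integrands of $Z_v$ and $\zeta_+I[G^+,a]$ agree when $\|\xi\|_\infty<\delta$, and both are concentrated on that set. Hence

$$Z_v=\zeta_+I[G^+,a]\,\big[1+O(e^{-c/h})\big].\tag{B10}$$

Equations (B4) and (B5) give $I[\Gamma_T,u_T]=I[G^+,a]\,e^{O(h\Lambda)}$. Since $|\ln\mathcal D|\le C\Lambda$, the error from inserting $\Theta$ is relatively exponentially small for small $\gamma$. With Eqs. (B1) and (B8), we obtain

$$\frac{Z_-}{Z_+}=\frac{T\,\|\dot u\|_2}{\sqrt{2\pi h\mathcal D}}\;e^{-S/h+O(h\Lambda)}.\tag{B11}$$

For small $\gamma$ and $h$, this ratio lies between $e^{-C/h^2}$ and $e^{-S_0/2h}$.

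### 6. Extracting the gap

It remains to remove the excited states. The covariance $G^+$ for a circle of length $2T_0$ differs from that for two independent circles of length $T_0$ by at most $C\Lambda$ in the norm $\|\cdot\|_*$. Equations (B1), (B5) and (B10) give

$$Z_v(2T_0)=Z_v(T_0)^2e^{O(h\Lambda)}.$$

The even and odd partition functions are $Z_{e,o}=(Z_+\pm Z_-)/2=Z_v[1+o(1)]$. For small $\gamma$ and $h$, each therefore satisfies $Z(2T_0)\ge0.9\,Z(T_0)^2$.

In each sector, the normalized Boltzmann weights $p_i$ at time $T_0$ thus obey $\max_ip_i\ge\sum_ip_i^2\ge0.9$. The excited states have total weight at most $1/9$ of that of the lowest state. At $T=T_0^2$, this fraction is at most $9^{-T_0}$. If $E_e$ and $E_o$ are the lowest energies in the two sectors, then

$$\frac{T(E_o-E_e)}{2h}={\rm artanh}\,\frac{Z_-}{Z_+}+O(9^{-T_0}).$$

The error is doubly exponentially small in $1/h$, and hence far smaller than the ratio (B11). Thus $0<E_o-E_e<h/T_0$. Every other level lies at least $h\ln9/T_0$ above the bottom of its sector, so $\Delta=E_o-E_e$. Substituting Eq. (B11) gives Eq. (11).
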